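# A Harris–Kesten theorem for the Maker–Breaker percolation game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each edge of $\mathbb Z^2$ independently to Maker with probability $\alpha$ and to Breaker with probability $\beta$, and let them play the unbiased percolation game on the remaining edges. We determine the winner for all parameters: almost surely, Maker wins if $\alpha>\beta$ or $\alpha=\beta=0$, and Breaker wins otherwise. This confirms the phase diagram proposed by Dvořák, Mond and Souza, including its critical line. We also prove that Breaker wins the $(1,b)$ game on $\mathbb Z^d$ for every real $b>d-1$. In particular, the critical value of $b$ on $\mathbb Z^2$ is exactly $1$.

## 1. Introduction

In the $(m,b)$ percolation game of Day and Falgas-Ravry [7], Maker chooses a vertex $v_0$ of an infinite graph. In each round she claims $m$ free edges, and then Breaker claims $b$. Breaker wins if at some point his edges separate $v_0$ from infinity. Otherwise Maker wins.

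Dvořák, Mond and Souza [9] introduced the game with a random initial position. Under $\mathbb P_{\alpha,\beta}$, each edge of $\mathbb Z^2$ independently belongs to Maker with probability $\alpha$, belongs to Breaker with probability $\beta$, and is otherwise free. Maker sees the position before choosing $v_0$. The following was known for the $(1,1)$ game.

- Maker wins if $\beta=0$, by a pairing strategy [7].
- Maker wins if $\alpha>1/2$ and Breaker wins if $\beta\ge 1/2$, by the theorems of Kesten [12] and Harris [10].
- Breaker wins if $\alpha=0<\beta$, and if $\beta-\alpha>0.2536$ [9]. Figure 1 of [9] also assigns the region $\alpha-\beta>0.2536$ to Maker.

In [9, §7.3] the determination of this phase diagram is described as being of central importance. The authors ask whether the phase boundary is the diagonal, with Breaker winning on the diagonal except at the origin. We prove that it is.

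Let $B_n=[-n,n]^2$. Let $\theta_n$ be the probability that Maker, moving second, can force a path of her edges from $0$ to the outside of $B_n$.

**Theorem 1.** *Consider the $(1,1)$ game on $\mathbb Z^2$ with initial law $\mathbb P_{\alpha,\beta}$.*

1. *If $\alpha>\beta$, Maker almost surely wins, even if she moves second.*
2. *If $\alpha=\beta>0$, Breaker almost surely wins, but $\theta_n\ge 1/(4n+1)$ for all $n\geq1$.*
3. *If $\alpha<\beta$, Breaker almost surely wins, and $\theta_n\le Ce^{-cn}$ for constants $C,c>0$ depending on $\alpha,\beta$.*

*In cases 2 and 3, Breaker wins even if Maker may claim any finite set of edges on her first turn.*

The line $\alpha+\beta=1$ gives the Harris–Kesten theorem, and the line $\alpha=0$ gives Theorem 1.1 of [9].

Our second result concerns the empty initial position. For real $b>0$, define the $(1,b)$ game by letting Breaker claim $\lfloor bt\rfloor-\lfloor b(t-1)\rfloor$ edges in round $t$. Breaker was known to win on $\mathbb Z^d$ for $b\ge 2d-2$ [7, 9]. In [9, §7.2] it is suggested that he wins the $(1,d)$ game, and the $(1,3)$ game on $\mathbb Z^3$ is posed as an open problem.

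**Theorem 2.** *For every $d\ge2$ and every real $b>d-1$, Breaker wins the $(1,b)$ game on $\mathbb Z^d$. In particular he wins the $(1,d)$ game, and on $\mathbb Z^2$ Maker wins the $(1,b)$ game if and only if $b\le1$.*

It is conjectured in [9] that the critical ratio $b/m$ on $\mathbb Z^2$ tends to $1$ as $m\to\infty$. Theorem 2 gives this value when the players' moves are evenly interleaved. We do not prove the conjecture itself, in which Maker claims $m$ edges at once. The known bounds for that ratio remain $1/2$ and $27/14$ [7, 8].

**Method.** As remarked in [7], Lehman's solution of the Shannon switching game [14] reduces the $(1,1)$ game to a question about subgraphs with two edge-disjoint spanning trees. We call these subgraphs *rigid*. They are described by a supermodular function that also governs the random-bond Potts model with infinitely many states [2]. This suggests the rounding argument of Aizenman and Wehr [1]. We use it to show that, on the diagonal, every edge is covered by a finite rigid set of one of the two players (Section 4).

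Chayes and Shtengel [5] combined [1] with self-duality for disordered Potts models, but their method does not exclude an intermediate phase. We exclude one here by a sharp threshold for finite rigid sets (Section 5). The diagonal needs a further argument, because an edge can be covered by rigid sets of both players (Section 6). Section 7 proves Theorem 2 and is independent of the rest.

## 2. Rigid sets

A *position* on a multigraph is a weight function $w$ on its edges. Breaker's edges have weight $0$, free edges have weight $1$, and Maker's edges have weight $2$. We write $w^{e\to j}$ for $w$ with the weight of $e$ reset to $j$.

For a finite edge set $A$, let $\operatorname{rk}(A)$ be the number of edges in a spanning forest of $A$. Put
$$h(A)=w(A)-2\operatorname{rk}(A),\qquad\text{where } w(A)=\sum_{e\in A}w(e).$$
Since rank is submodular,
$$h(A\cup B)+h(A\cap B)\ge h(A)+h(B).\tag{1}$$

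A finite, nonempty, connected edge set $A$ is *rigid* if $h(A)\ge h(A')$ for all $A'\subsetneq A$. It is *strictly rigid* if all these inequalities are strict. Rigid sets may contain edges of weight $0$. Both properties are preserved when weights increase. By (1),
$$h(X\cup A)\ge h(X)\qquad\text{whenever $A$ is rigid and $X$ is finite.}\tag{2}$$
In a finite graph, a *maximiser* is an edge set that maximises $h$.

**Lemma 3.**

(a) *A finite connected edge set $A$ is rigid if and only if the multigraph on its vertices with $w(e)$ copies of each $e\in A$ has two edge-disjoint spanning trees. In particular, rigidity is preserved by identifying vertices and discarding loops.*

(b) *The union of two rigid sets with a common vertex is rigid.*

(c) *In a finite graph, an edge lies in some maximiser if and only if it lies in some rigid set.*

(d) *Suppose $w(e)=1$ and $e$ lies in a rigid set. Then $e$ lies in a set that is rigid for $w$ and strictly rigid for $w^{e\to2}$.*

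*Proof.* (a) Rigidity says that $w(A\setminus A')\ge2(k-1)$ whenever $A'\subseteq A$ has $k$ components on the vertex set of $A$. Equivalently, every partition of that vertex set into $k$ parts has weight at least $2(k-1)$ between the parts. By the theorem of Tutte and Nash-Williams [15, 16], this is the condition for two edge-disjoint spanning trees to exist.

(b) Apply (2) twice.

(c) The function $h$ is additive over components, so every component of a maximiser is rigid. Conversely, by (2), adding a rigid set to a maximiser gives a maximiser.

(d) Let $A\ni e$ be rigid, and let $h'$ be the function $h$ for $w^{e\to2}$. Every $X\subseteq A\setminus\{e\}$ satisfies $h'(X)=h(X)\le h(A)<h'(A)$. So every maximiser of $h'$ in the graph $A$ contains $e$. Take an inclusion-minimal maximiser, and let $C$ be its component containing $e$. By minimality, $C$ is strictly rigid for $w^{e\to2}$. For $C'\subsetneq C$, integrality gives
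$$h(C)=h'(C)-1\ge h'(C')\ge h(C').\qquad\square$$

### Duality

Each edge $e$ of $\mathbb Z^2$ crosses one edge $e^*$ of the dual lattice $\mathbb Z^2+(\frac12,\frac12)$. Put $w^*(e^*)=2-w(e)$. This defines a function $h^*$ and a notion of *dual rigid* sets.

Let $E_n$ be the set of edges with at least one endpoint in $B_n$. Let $G_n$ be the graph with edge set $E_n$ in which all vertices outside $B_n$ are identified to one vertex $\partial$. Write $\overline{\operatorname{rk}}$ and $\bar h$ for the rank and the function $h$ in $G_n$.

The planar dual of $G_n$ is the square grid $E_n^*$. Hence, for $S\subseteq E_n$,
$$\operatorname{rk}(S^*)=|S|-\overline{\operatorname{rk}}(E_n)+\overline{\operatorname{rk}}(E_n\setminus S),$$
and therefore
$$h^*(S^*)=\bar h(E_n\setminus S)-\bar h(E_n).\tag{3}$$

### The game

Call $v\in B_n$ *$n$-safe* if some rigid set of $G_n$ contains both $v$ and $\partial$. Call $v$ *safe* if it is $n$-safe whenever $v\in B_n$. By Lemma 3(a), a vertex $v\in B_n$ is $n$-safe in each of the following cases:

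- it is $(n+1)$-safe;
- it lies in a rigid set of $\mathbb Z^2$ that leaves $B_n$.

Lehman's theorem [14] states that, on a finite multigraph, Maker moving second can join two given vertices if and only if some subgraph containing both has two edge-disjoint spanning trees. For a player moving second, an edge she already owns is equivalent to two parallel free edges. Thus $v$ is $n$-safe exactly when Maker, moving second, can join $v$ to $\partial$ in $G_n$. In particular, $\theta_n$ is the probability that $0$ is $n$-safe.

**Lemma 4.** *With Breaker to move, Maker can protect $v$ forever if and only if $v$ is safe.*

*Proof.* If $v\in B_n$ is not $n$-safe, Breaker wins by playing in $G_n$.

Suppose $v$ is safe and Breaker makes a move. We show that Maker can restore safety; this is the compactness argument of [7]. If $v$ is still safe, she plays arbitrarily. Otherwise $v$ is not $m$-safe for some $m$ with $v\in B_m$. For each $n\ge m$ she has a reply $f_n$ that makes $v$ $n$-safe. This reply also makes $v$ $m$-safe, so $f_n\in E_m$. Some edge therefore equals $f_n$ for infinitely many $n$, and claiming it makes $v$ safe. A safe vertex is not separated from infinity. $\square$

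The next lemma gives Breaker's certificates.

**Lemma 5.** *Let $\gamma$ be a dual cycle surrounding $v$. Suppose that every edge of $\gamma$ lies in a dual rigid set $S^*\subseteq E_n^*$ that is strictly rigid or contains no cycle surrounding $v$. Then $v$ is not $n$-safe.*

*Proof.* Suppose $v$ is $n$-safe. By (2), some maximiser of $\bar h$ joins $v$ to $\partial$. Let $M$ be inclusion-minimal among such maximisers. It contains an edge crossing $\gamma$, so it meets one of the sets $S$ in the statement. Put $N=E_n\setminus S$. By (1) and (3),
$$\bar h(M\cap N)-\bar h(M)\ \ge\ \bar h(N)-\bar h(M\cup N)\ =\ h^*(S^*)-h^*((S\setminus M)^*)\ \ge\ 0.\tag{4}$$
Since $M$ is a maximiser, equality holds throughout.

Equality in the last step shows that $S^*$ is not strictly rigid. So $S^*$ contains no cycle surrounding $v$, which means that $N$ joins $v$ to $\partial$. Also, $M\cap N$ is a maximiser properly contained in $M$, so it does not join $v$ to $\partial$.

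Add a new edge $v\partial$ to each of $M$, $N$, $M\cup N$ and $M\cap N$. Only the rank of the last set changes. Submodularity in the enlarged graph gives
$$\overline{\operatorname{rk}}(M\cap N)+1+\overline{\operatorname{rk}}(M\cup N)\le\overline{\operatorname{rk}}(M)+\overline{\operatorname{rk}}(N).$$
Hence the first inequality in (4) is strict, a contradiction. $\square$

## 3. Probabilistic tools

Fix $a\in(0,1/2]$, and write $P_t=\mathbb P_{a+t,a-t}$ for $|t|\le a$, with expectation $\mathbb E_t$. Every $(\alpha,\beta)\ne(0,0)$ arises in this way. If $w$ has law $P_t$, then $w^*$ has law $P_{-t}$, after a shift by $(\frac12,\frac12)$. If $f$ depends on finitely many weights, then
$$\frac{d}{dt}\mathbb E_tf=\sum_e\mathbb E_t\big[f(w^{e\to2})-f(w^{e\to0})\big].\tag{5}$$

Distances and diameters are taken in the $\ell^\infty$ norm, and edge sets are also regarded as subsets of the plane. We use the following three published results.

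**Harris' inequality** [10]. Increasing functions of independent real random variables are positively correlated.

**The influence theorem** [4]. There is an absolute constant $c_0>0$ with the following property. For an event of probability $u$ in a product of $N$ copies of a probability space, some coordinate has influence at least $c_0u(1-u)(\log N)/N$. The influence of a coordinate is the probability that the other coordinates do not determine whether the event occurs.

**The general Russo–Seymour–Welsh theorem** [13, Theorem 1]. Let $\mathcal C(m,n)$ be the event that $[-m,m]\times[-n,n]$ has an open left–right crossing. For every $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ such that
$$P(\mathcal C(\rho n,n))\ge\psi_\rho\big(P(\mathcal C(n,\rho n))\big).$$
This holds for all $n\ge 1$ and all positively associated bond percolation measures $P$ that are invariant under the symmetries of $\mathbb Z^2$.

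For a random edge set $\omega$, define two events.

- $\mathrm{Arm}(r)$: $\omega$ joins $B_r$ to the boundary of $B_{3r}$.
- $\mathrm{Ring}(r)$: $\omega$ contains a cycle that surrounds the origin and lies in $\{18r\le\|x\|_\infty\le20r\}$.

**Lemma 6.** *There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. If $\omega$ is an increasing function of $w$ that commutes with the lattice symmetries, then $P_t(\mathrm{Ring}(r))\ge\psi(P_t(\mathrm{Arm}(r)))$.*

*Proof.* The law of $\omega$ is invariant, and it is positively associated by Harris' inequality. Let $x=P_t(\mathrm{Arm}(r))$. An arm crosses one of four $2r\times6r$ rectangles in the short direction. Positive association therefore gives $P_t(\mathcal C(r,20r))\ge1-(1-x)^{1/4}$. Long crossings of four $40r\times2r$ rectangles produce a ring. So we may take $\psi(x)=\psi_{20}\big(1-(1-x)^{1/4}\big)^4$. $\square$

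A *piece* is a rigid set or a dual rigid set. We will use the following consequence of planar duality.

**Crossing fact.** Let $Q$ be a lattice square. Suppose that for each edge $e$ of $Q$ we have chosen a piece containing $e$ or $e^*$. Then either the chosen primal pieces cover a left–right path across $Q$, or the chosen dual pieces cover a top–bottom dual path across $Q$. If the pieces are added in order along this path, every partial union is a piece, by Lemma 3(b).

## 4. On the diagonal, every edge is covered

**Proposition 7.** *$P_0$-almost surely, for every edge $e$, some piece contains $e$ or $e^*$.*

*Proof.* For a finite graph $G$, let $F_G=\max h$. Let $\tau_G(e)$ be the least $j\in\{0,1,2\}$ such that $e$ lies in a rigid set of $G$ for $w^{e\to j}$. It exists because a single edge of weight $2$ is rigid.

Raising $w(e)$ by one increases $F_G$ by one if $e$ lies in a maximiser, and leaves $F_G$ unchanged otherwise. By Lemma 3(c),
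$$F_G(w^{e\to2})-F_G(w^{e\to0})=2-\tau_G(e).\tag{6}$$

Write $(F_n,\tau_n)$, $(\bar F_n,\bar\tau_n)$ and $(F_n^*,\tau_n^*)$ for these quantities in the subgraph $E_n$ of $\mathbb Z^2$, in $G_n$, and in $E_n^*$ with weights $w^*$, respectively. By (3), $\bar F_n=F_n^*+\bar h(E_n)$. Applying (6) to this identity gives $\bar\tau_n(e)=2-\tau_n^*(e^*)$. By Lemma 3(a), $\bar\tau_n(e)\le\tau_n(e)$. Hence
$$D_n(e):=\tau_n(e)-\bar\tau_n(e)=\tau_n(e)+\tau_n^*(e^*)-2\ \ge 0.$$
As $n\to\infty$, $D_n(e)$ decreases to $D(e)=\tau(e)+\tau^*(e^*)-2$, where $\tau$ and $\tau^*$ are defined using all finite rigid sets of the two lattices. The field $D$ commutes with the lattice symmetries.

Suppose that $\mu:=\mathbb E_0D(e)>0$. Put $X_n=\bar F_n-F_n$. Forming $G_n$ identifies $4(2n+1)$ vertices, so
$$0\le X_n\le8(2n+1).\tag{7}$$
By (5) and (6),
$$\frac d{dt}\mathbb E_tX_n=\mathbb E_t\sum_{e\in E_n}D_n(e).\tag{8}$$

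Let $\mathcal G_n$ be the event that $\sum_{e\in E_n}D_n(e)\ge\mu n^2$. It depends only on the weights in $E_n$. Since $D_n\ge D$ and $|E_n|\sim8n^2$, the ergodic theorem gives $P_0(\mathcal G_n)\to1$.

Fix $K>48/\mu$. On $E_n$, the density of $P_t$ with respect to $P_0$ has second moment $(1+2t^2/a)^{|E_n|}$. This is bounded uniformly over large $n$ and $0\le t\le K/n$. By Cauchy–Schwarz, $P_t(\mathcal G_n)\to1$ uniformly in this range. Integrating (8), we get for large $n$
$$\mathbb E_{K/n}X_n-\mathbb E_0X_n\ge\frac Kn\cdot\frac{\mu n^2}2>24n,$$
which contradicts (7).

So almost surely $\tau(e)+\tau^*(e^*)=2=w(e)+w^*(e^*)$. It follows that $w(e)\ge\tau(e)$ or $w^*(e^*)\ge\tau^*(e^*)$. $\square$

Let $\mathcal E_r$ be the event that some rigid set with diameter in $[8r,16r]$ has a vertex in $B_r$. This event is increasing and depends only on the weights in $B_{17r}$. Put $p(r)=P_0(\mathcal E_r)$.

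**Corollary 8.** *We have $\sum_kp(2^k)=\infty$. Moreover, $\theta_n\ge1/(4n+1)$ under $P_0$.*

*Proof.* Let $r=2^k$. Apply Proposition 7 and the crossing fact to $B_{4r}$. They almost surely give a piece of diameter at least $8r$ with a vertex in $B_{4r}$ or in its dual translate. The box $B_{4r}$ is covered by $16$ translates of $B_r$. By self-duality, with probability at least $1/32$ some rigid set of diameter at least $8r$ has a vertex in $B_r$. In that case $\mathcal E_{2^j}$ occurs for some $j\ge k$. So every tail of the series is at least $1/32$.

Next apply the crossing fact to $B_n$. The crossing path starts at one of $2n+1$ primal or $2n$ dual vertices, and that vertex lies in a piece reaching distance at least $2n$ from it. For each starting vertex this has probability at most $\theta_n$. Hence $(4n+1)\theta_n\ge1$. $\square$

## 5. Off the diagonal

Let $\omega_r$ be the union of all rigid sets of diameter at most $16r$. Lemma 6 applies to $\omega_r$, and $\mathcal E_r$ implies $\mathrm{Arm}(r)$ for $\omega_r$.

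**Proposition 9.** *If $0<t\le a$, then $\limsup_{r\to\infty}P_t(\mathcal E_r)=1$.*

*Proof.* We symmetrise on a torus, following Bollobás and Riordan [3]. By Corollary 8, there are infinitely many $r=2^k$ with $p(r)\ge k^{-2}$. For such an $r$, put independent weights on the $N=2(40r)^2$ edges of $(\mathbb Z/40r\mathbb Z)^2$, and extend them periodically to $\mathbb Z^2$.

Let $\mathcal T$ be the event that the periodic position has a rigid set with diameter in $[8r,16r]$. Let $u(s)$ be its probability at parameters $(a+s,a-s)$. The event $\mathcal T$ is the union of the $400$ translates of $\mathcal E_r$ by $2r\mathbb Z^2$. Each translate has the same probability as in the plane, because $B_{17r}$ embeds in the torus. Therefore $u(0)\ge k^{-2}$, and Harris' inequality gives
$$1-u(t)\ge(1-P_t(\mathcal E_r))^{400}.\tag{9}$$

The event $\mathcal T$ is increasing. It is invariant under translations and quarter-turns, so all edges have the same influence. For $0\le s<a$, formula (5) says that $u'(s)$ is the sum of the influences. The influence theorem gives $u'\ge c_0u(1-u)\log N$. Integrating,
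$$\frac{1-u(t)}{u(t)}\le k^2N^{-c_0t}\longrightarrow0.$$
The proposition follows from (9). $\square$

**Proof of Theorem 1, part 1.** Let $t>0$. Call $x\in\mathbb Z^2$ *good* if $\omega_r$ satisfies the translate of $\mathrm{Ring}(r)$ by $10rx$. This event depends only on the weights in $10rx+B_{36r}$, so sites at pairwise distance at least $8$ are independent.

By Proposition 9 and Lemma 6, we can choose $r$ so that the probability $\delta$ of being bad is as small as we like. Any given $m$ sites are all bad with probability at most $\delta^{m/225}$. Fix $r$ so that $8\delta^{1/225}<1/2$. Allowing diagonal steps, the probability that a given site starts a self-avoiding path of $m$ bad sites is then at most $2^{-m}$. By the usual Peierls argument, there is almost surely an infinite nearest-neighbour path of good sites.

The rings of two neighbouring good sites intersect, because their interiors overlap and neither interior contains the other. So $\omega_r$ contains an infinite path. By Lemma 3(b), every finite initial segment of this path lies in a rigid set. Its first vertex is therefore safe. By Lemma 4, Maker wins even when she moves second. $\square$

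**Proof of the exponential bound in part 3.** If $t<0$, apply the same construction to $w^*$. With probability at least $1-Ce^{-cn}$, there is a nearest-neighbour cycle of good sites $x$ surrounding the origin, with all points $10rx$ in $B_{3n/4}\setminus B_{n/4}$. Indeed, if there is none, then a path of bad sites crosses this annulus.

For large $n$, the rings of these sites contain a dual cycle surrounding $0$. Each edge of this cycle lies in a dual rigid set of diameter at most $16r$. These sets are contained in $E_n^*$, and they are too far from $0$ to surround it. By Lemma 5, the origin is not $n$-safe. $\square$

## 6. On the diagonal

**Proposition 10.** *$P_0$-almost surely, no vertex is safe.*

*Proof.* It is enough to find $c>0$ such that
$$P_0(\text{no vertex of }B_r\text{ is safe})\ge c\quad\text{for infinitely many }r.\tag{10}$$
Then with probability at least $c$ there is no safe vertex at all, and ergodicity raises this probability to $1$.

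**Case 1: $p(r)$ does not tend to $0$.** Apply Lemma 6 to the dual version of $\omega_r$. For infinitely many $r$, with probability bounded away from $0$, there is a dual ring whose edges all lie in dual rigid sets of diameter at most $16r$.

A set of this diameter that surrounds a vertex of $B_r$ is contained in $B_{17r}$, so it cannot meet the ring. Hence Lemma 5 applies to every $v\in B_r$, and (10) follows.

**Case 2: $p(r)\to0$.** We show that there are then so many edges covered only by large pieces that large strictly rigid sets must occur.

*Step 1: many edges avoid all small pieces.* Call a square of side $s$ *clear* if it meets no piece with diameter in $[s/8,s]$. If $s\ge64$ is a power of two, a union bound shows that a lattice square of side $s$ fails to be clear with probability at most
$$C\big(p(s/64)+p(s/32)+p(s/16)\big),$$
where $C$ is an absolute constant. Choose a power of two $s_0\ge 64$ such that this is at most $\varepsilon=2^{-14}$ for all powers of two $s\ge s_0$. Put $s_k=8^ks_0$.

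The *level-$k$ squares* are the squares of the grid $s_k\mathbb Z^2$. For $k\ge1$, each has $64$ children at level $k-1$. We define *regular* squares recursively.

- A level-$0$ square is regular if it is clear.
- A level-$k$ square is regular if it is clear and has no two irregular children at distance at least $3s_{k-1}$ from each other.

Regularity of a level-$k$ square depends only on edges whose midpoints are within distance $s_k$ of it. So the probability $q_k$ of being irregular satisfies $q_0\le\varepsilon$ and $q_k\le\varepsilon+64^2q_{k-1}^2$. By induction, $q_k\le2\varepsilon$ for all $k$.

The irregular children of a regular square lie in a $4\times4$ block, so at least $48$ children are regular. Hence, if $[0,s_k]^2$ is regular, it contains at least $48^k$ level-$0$ squares that meet no piece with diameter in $[s_0/8,s_k]$.

Each such square $Q$ has an edge $e$ such that neither $e$ nor $e^*$ lies in a piece of diameter at most $s_k$. Otherwise, for each edge $e$ of $Q$, we could choose a piece of diameter less than $s_0/8$ containing $e$ or $e^*$. The partial unions in the crossing fact would then grow in diameter by less than $s_0/8$ at each step, and would reach diameter at least $s_0$. One of them would be a piece that meets $Q$ and has diameter in $[s_0/8,s_0/4]$, which is impossible.

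The edge $e$ has weight $1$, since otherwise $\{e\}$ or $\{e^*\}$ would be a piece.

*Step 2: these edges are pivotal.* Put $s=s_k$. Call an edge *deep* if it has weight $1$ and lies in a rigid set, but in no rigid set of diameter at most $s$. Let $Z$ be the number of deep edges in $B_s$. Let $Z^*$ be the corresponding dual count in $B_s+(\frac12,\frac12)$.

By Proposition 7, for each edge found in Step 1, either it or its dual is deep. An edge lies in at most two level-$0$ squares, so $Z+Z^*\ge48^k/2$ with probability at least $1/2$. Since $Z$ and $Z^*$ have the same law,
$$P_0(Z\ge48^k/4)\ge1/4.\tag{11}$$

Let $\mathcal A$ be the increasing event that some strictly rigid set of diameter greater than $s$ has a vertex in $B_s$. By Lemma 3(d), $w^{e\to2}\in\mathcal A$ for every deep edge $e$ in $B_s$. For every edge $e$,
$$\operatorname{Cov}\big(\mathbf 1_{\mathcal A},\mathbf 1_{\{w(e)=2\}}\big)=a\,P_0\big(w\notin\mathcal A,\ w^{e\to2}\in\mathcal A\big).$$
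Sum this over the at most $12s^2$ edges of $B_s$. By Cauchy–Schwarz and independence of the weights,
$$a\,\mathbb E_0[Z\mathbf 1_{\mathcal A^c}]\le\operatorname{Cov}\Big(\mathbf 1_{\mathcal A},\sum_{e\subseteq B_s}\mathbf 1_{\{w(e)=2\}}\Big)\le4s=4s_08^k.$$
By Markov's inequality, $P_0(\mathcal A^c,\ Z\ge48^k/4)\to0$. Together with (11), this gives $P_0(\mathcal A)\ge1/5$ for large $k$.

*Step 3: a strictly rigid barrier.* Let $\omega$ be the union of all strictly rigid sets, and put $r=s/8$. The box $B_s$ is covered by $64$ translates of $B_r$. On $\mathcal A$, one of the corresponding translates of $\mathrm{Arm}(r)$ occurs for $\omega$. So $P_0(\mathrm{Arm}(r))\ge1/320$.

By Lemma 6 and self-duality, with probability at least $\psi(1/320)$ there is a dual cycle surrounding $B_r$ whose edges all lie in strictly rigid dual sets. Lemma 5 now gives (10). $\square$

**Completion of the proof of Theorem 1.** Since $a>0$, resetting a fixed finite set of weights to $2$ produces a law that is absolutely continuous with respect to $P_0$. There are countably many finite edge sets. By Proposition 10, the event

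> some vertex becomes safe after some finite set of edges is given to Maker

has $P_0$-probability zero. This event is increasing, so it also has $P_t$-probability zero for $t<0$.

Thus, when $t\le0$, almost surely $v_0$ is unsafe after Maker's first turn, whatever vertex and finite edge set she chooses. Breaker then wins by Lemma 4. The bounds on $\theta_n$ were proved in Corollary 8 and Section 5. $\square$

## 7. Proof of Theorem 2

Maker wins on $\mathbb Z^2$ for $b\le1$ by the pairing strategy of [7]. Now let $b>d-1$ and $v_0=0$. Choose an integer $q$ with $q(b-d+1)\ge1$. Breaker has at least $d-1$ edges in every round, and at least one *extra* edge in any $q$ consecutive rounds. When the strategy below leaves him unused moves, he claims arbitrary edges.

Breaker will orient a box so that almost every vertex has $d$ outgoing edges, and will let Maker take at most one of them. The exceptional vertices carry tokens. He moves the tokens away from Maker by reversing paths, as in the pebble game of rigidity theory [11], until he can remove them with his extra edges.

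Let $K$ be large in terms of $d$ and $q$, and put
$$n=4^K,\qquad R=2K^4,\qquad V=[-n,n]^d\cap\mathbb Z^d.$$

### The initial orientation

A *line* is a nonempty intersection of $V$ with an axis-parallel lattice line, except that each coordinate axis is split into two lines by deleting $0$. On each line we choose a *source*. We direct all edges along the line away from the source, including the two edges leaving its ends. Each source receives a token and a set of vertices called its *yard*.

A line in direction $i$ is *outer* if all its other coordinates have absolute value greater than $n-R$. There are $d(2R)^{d-1}$ outer lines. The source of an outer line is its midpoint, and the yard is the segment $|x_i|\le2^{K+1}$ of the line.

All other lines are *inner*. Put $D=4R+1$, and choose a prime $\pi$ with $dD^d<\pi\le2dD^d$. On an inner line in direction $i$, choose a source $y$ with
$$n/2\le|y_i|<n/2+\pi,\qquad\sum_{l=1}^dD^{l-1}y_l\equiv iD^d\pmod \pi.$$
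This is possible because $D$ is invertible modulo $\pi$. Choose $j\ne i$ with $|y_j|\le n-R$. The yard is the two-dimensional square of radius $R$ about $y$ in directions $i$ and $j$.

For large $K$, all yards lie in $V\setminus\{0\}$. We check that they are pairwise disjoint.

Suppose that inner sources $y,y'$, in directions $i,i'$, are within distance $2R$. Then $z=\sum_lD^{l-1}(y_l-y_l')$ satisfies $|z|<D^d/2$ and $z\equiv(i-i')D^d\pmod\pi$. Since $\pi>dD^d$, this forces $i=i'$ and $z=0$. Uniqueness of balanced base-$D$ expansions gives $y=y'$, so the lines coincide. Thus inner yards are disjoint.

A point in an outer yard has one coordinate of absolute value at most $2^{K+1}$, and all others greater than $n-R$ in absolute value. This determines its outer line. Such a point lies in no inner yard, because every point of an inner yard has a coordinate with absolute value in $[n/2-R,\,n/2+\pi+R]$.

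### The invariants

A vertex is *touched* if it is incident with an edge of Maker. Breaker maintains the following properties of the directed graph.

1. The origin and the vertices outside $V$ have out-degree $0$. Every other vertex has out-degree $d$, or $d+1$ if it carries a token.
2. Every token is on an untouched vertex of its own yard.
3. If Maker owns an outgoing edge of a vertex, then Breaker owns all its other outgoing edges.

These hold initially. Breaker uses two operations that preserve them.

- To *move* a token, he sends it along a directed path of untouched vertices in its yard and reverses that path. This uses no moves of the game.
- To *retire* a token, he uses an extra edge to claim an outgoing edge of its vertex, unless he already owns one. He deletes that edge from the directed graph and removes the token.

Suppose Maker claims an edge $e$ with an endpoint in $V$. Still regarding $e$ as free, Breaker first moves tokens as described below, so that none is on an endpoint of $e$. The tail of $e$ now has out-degree $d$. By property 3, none of its other outgoing edges belongs to Maker. Breaker claims those that are free, at most $d-1$ of them, and this restores the invariants.

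### Moving the tokens

A *hit* on a yard is an edge of Maker with an endpoint in it. Each edge hits at most two yards.

*An outer token survives $K$ hits.* Keep the token in an interval of $\ell$ untouched vertices, with the edges of the yard directed away from the token. Initially this interval is the whole yard. The token can be moved to any vertex of the interval.

A hit removes at most two consecutive vertices. Breaker moves the token into the longer remaining part. This at most halves $\ell+2$, which starts above $2^{K+2}$. So the interval is nonempty after $K$ hits.

*An inner token survives $K^2$ hits.* Call the rows and columns of its yard *tracks*. Keep the token on a current track that has no touched vertex and no reversed edge. Such a track is part of a line with its original orientation. So there is a directed path along it from the token to one of its ends.

Suppose the $k$-th hit touches the current track. Counting this hit, at most $2k$ perpendicular tracks contain a touched vertex. Within $2k$ steps along the directed path, the token reaches a vertex whose perpendicular track is untouched. That track becomes current. None of its edges has been reversed, because the token travels only along tracks that have just been touched.

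During $K^2$ hits the token takes at most $\sum_{k\le K^2}2k\le R$ steps. So it never runs out of room.

### Retiring the tokens

Breaker uses his extra edges alternately for the outer and the inner class. Within a class, he retires a remaining token whose yard has received the most hits. This is the box-game strategy of Chvátal and Erdős [6]. A class receives at most $4q$ hits before its first retirement, and at most $4q$ between consecutive retirements.

Consider the first $j$ tokens retired from a class of size $N$, and the average number of hits among those of them that remain. Each retirement removes one with the most hits, so it does not increase this average. The period before the $i$-th retirement increases the average by at most $4q/(j-i+1)$. Hence, when it is retired, the $j$-th token has received at most
$$4q\Big(1+\frac12+\dots+\frac1j\Big)\le4q(1+\log N)$$
hits.

For the outer class, $N=d(2R)^{d-1}$, so the bound is $O(\log K)<K$. For the inner class, $N\le2d(2n+1)^{d-1}$, so the bound is $O(K)<K^2$. Every token therefore survives until it is retired.

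Once all tokens are retired, Breaker spends his extra edges on the remaining free edges with an endpoint in $V$. After finitely many rounds all these edges are claimed.

Suppose Maker then owned a path from $0$ to the outside of $V$, stopped when it first leaves $V$. If it has $k$ edges, their tails lie among its $k-1$ internal vertices, by property 1. Two of them would share a tail, contradicting property 3. So Breaker has separated $0$ from infinity. $\square$
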